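\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\hx}{\hat x}
\newcommand{\hf}{\hat f}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ov}{ov}

\title[Equilibrium states at the optimal modulus of continuity]{Equilibrium states for rational maps at the optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

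\begin{abstract}
We determine the modulus of continuity needed for uniqueness of equilibrium states of rational maps. To a continuous potential $\varphi$ we attach a number $\kappa(\varphi)$ which compares its modulus of continuity with $1/\log(1/r)$, and which vanishes for H\"older and Dini potentials. For every rational map of degree at least two, there is at most one ergodic equilibrium state whose Lyapunov exponent exceeds $\kappa(\varphi)$. This measure is fully supported and Bernoulli. We assume no pressure gap and nothing about the critical points. The threshold is sharp, including the constant and the strictness of the inequality. For parabolic maps, it follows that the uniqueness theorem of Huneycutt and Thompson holds for all potentials with a given concave modulus of continuity if and only if $\kappa$ vanishes for that modulus.
\end{abstract}
\maketitle

\section{Introduction}

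We study equilibrium states for a rational map $f:\RS\to\RS$ of degree $d\ge2$ acting on its Julia set $J$, and we ask how irregular the potential may be before uniqueness is lost. A \emph{potential} is a continuous function $\varphi:J\to\bbR$. Its \emph{pressure} $P(\varphi)$ is the supremum of $h_\mu(f)+\int\varphi\,d\mu$ over the invariant probability measures on $J$, and a measure attaining the supremum is an \emph{equilibrium state}. We write $\chi(\mu)=\int\log|f'|\,d\mu$ for the Lyapunov exponent and $\Omega$ for the finite set of rationally indifferent periodic points. The map is \emph{parabolic} if $\Omega\ne\emptyset$ and $J$ contains no critical point.

For H\"older potentials with $\sup\varphi<P(\varphi)$, uniqueness goes back to Denker and Urba\'nski \cite{DU} and Przytycki \cite{P90}. Inoquio-Renteria and Rivera-Letelier \cite{IR} treated \emph{hyperbolic} H\"older potentials, those with $\sup\frac1nS_n\varphi<P(\varphi)$ for some $n$, where $S_n\varphi$ is the Birkhoff sum. They showed that hyperbolicity amounts to every equilibrium state having positive exponent. For a compact invariant set $F\subset J$, let
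\[
A(F,\varphi)=\sup\Big\{\int\varphi\,d\nu:\nu\text{ invariant},\ \nu(F)=1\Big\},\qquad A(\emptyset,\varphi)=-\infty .
\]
Huneycutt and Thompson \cite{HT} proved that if $f$ is parabolic, $\varphi$ is H\"older and $A(\Omega,\varphi)<P(\varphi)$, then the equilibrium state is unique, is fully supported and has the $K$-property. Beyond the H\"older class, Bianchi and Dinh \cite{BD} obtained uniqueness when $\max\varphi-\min\varphi<\log d$ and the modulus of continuity is $O((\log\frac1r)^{-q})$ for some $q>2$.

In this paper we allow every rational map, we assume no pressure gap, and we find the exact threshold for the regularity. Let $\omega_\varphi(r)$ be the largest value of $|\varphi(x)-\varphi(y)|$ over $x,y\in J$ with $\dist(x,y)\le r$. Define
\begin{equation}\label{kappa}
\kappa(\omega)=\liminf_{r\to0}\frac1{\log\log(1/r)}\int_r^1\frac{\omega(s)}s\,ds,\qquad \kappa(\varphi)=\kappa(\omega_\varphi).
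\end{equation}
If $\omega_\varphi(r)\le c/\log(1/r)$ for small $r$, then $\kappa(\varphi)\le c$. In particular $\kappa(\varphi)=0$ when $\varphi$ is H\"older or Dini, and more generally when $\omega_\varphi(r)=o(1/\log(1/r))$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f$ be a rational map of degree $d\ge2$ and let $\varphi:J\to\bbR$ be continuous. There is at most one ergodic equilibrium state $\mu$ for $\varphi$ with $\chi(\mu)>\kappa(\varphi)$. If it exists, then it is fully supported on $J$.
\end{thm}

To pass to a statement about all equilibrium states, let $\Omega^*$ be the union of $\Omega$ and the closures of the forward orbits of the recurrent critical points in $J$. For a parabolic map, $\Omega^*=\Omega$.

\begin{cor}\label{cor:gap}
Let $f$ be a rational map of degree $d\geq 2$ and let $\kappa(\varphi)=0$. With at most one exception, the ergodic equilibrium states for $\varphi$ have zero exponent and are supported in $\Omega^*$. If $A(\Omega^*,\varphi)<P(\varphi)$, then $\varphi$ has a unique equilibrium state, and it is fully supported.
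\end{cor}

This contains \cite[Theorem 1.1]{HT}. Theorem \ref{thm:main} and Ruelle's inequality also give uniqueness whenever $\max\varphi-\min\varphi<\log d-2\kappa(\varphi)$. In dimension one, this improves the condition $q>2$ of \cite{BD} to $q>1$, and it covers part of the case $q=1$.

The threshold cannot be improved. By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega:[0,1]\to[0,\infty)$ which vanishes exactly at $0$.

\begin{thm}\label{thm:sharp}
Let $f$ be a rational map of degree $d\ge2$.
\begin{enumerate}
\item Take finitely many repelling cycles, and let $\chi$ be the largest of their Lyapunov exponents. There is a potential with $\kappa(\varphi)=\chi$ whose ergodic equilibrium states are exactly the measures carried by the individual cycles.
\item Suppose that $J$ contains no recurrent critical point, and let $\omega$ be a modulus. Then $\kappa(\omega)=0$ if and only if every potential with $\omega_\varphi=O(\omega)$ and $A(\Omega,\varphi)<P(\varphi)$ has a unique equilibrium state.
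\end{enumerate}
\end{thm}

Thus, for every $f$, full support can fail when $\chi(\mu)=\kappa(\varphi)$. For $z\mapsto z^d$, all repelling cycles have the same exponent, so uniqueness can fail at equality too.

We next turn to the ergodic properties of the equilibrium state. We call a measure \emph{Bernoulli} if its natural extension is isomorphic to a Bernoulli shift. This is stronger than the $K$-property, and we obtain it all the way up to the threshold.

\begin{thm}\label{thm:bern}
Every ergodic equilibrium state $\mu$ with $\chi(\mu)>\kappa(\varphi)$ is Bernoulli and has positive entropy.
\end{thm}

\begin{cor}\label{cor:hyp}
Let $\kappa(\varphi)=0$, and consider the following conditions:
\begin{enumerate}
\item $A(\Omega^*,\varphi)<P(\varphi)$;
\item $\varphi$ is hyperbolic;
\item $\varphi$ has a unique equilibrium state, and it is fully supported.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and under $(2)$ the equilibrium state is Bernoulli. If $J$ contains no recurrent critical point, the three conditions are equivalent.
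\end{cor}

The proof of Theorem \ref{thm:main} is an entropy--energy argument in the spirit of Simon and Sokal \cite{SS}. Following a typical backward orbit of $\mu$ for about $L$ steps costs a distortion of roughly $L^{\kappa/\chi}$, while the freedom to choose when to stop gains a factor $L$. A sum over stopping times also drives the Key Lemma of \cite{IR}. For Theorem \ref{thm:bern}, we approximate $\mu$ in relative entropy by renewal processes. The approximation is not accurate enough to show that the past is forgotten. It does show that two pasts can be coupled, with probability bounded below, to agree on a fixed proportion of a long time interval. We prove that this suffices.

We now describe related work. We regard the H\"older case of our uniqueness statements as essentially known, through \cite{IR} and the work of Dobbs \cite{Do} on measures with positive exponent. The point here is that the distortion of Birkhoff sums may be unbounded. The paper \cite{HT} also allows potentials with the Bowen property on good orbit segments. That is a bounded distortion hypothesis which is not given by a modulus of continuity, and we do not treat it. Arima \cite{Ar} studies parabolic maps by inducing, for potentials whose induced version is locally H\"older.

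On the full shift, the logarithmic threshold is classical. Berbee \cite{Be} proved uniqueness when $\sum_n\exp(-\mathrm{var}_1\varphi-\dots-\mathrm{var}_n\varphi)=\infty$, and Hofbauer \cite{Ho} gave the examples which we adapt in \S\ref{s:sharp}. The random cuts in \S\ref{s:bern} are inspired by Berbee's method. For the Bernoulli property of $g$-measures with non-summable variations, see \cite{JOP}. Pavlov \cite{Pa} obtained uniqueness and the $K$-property for expansive systems with non-uniform specification and sublogarithmic distortion, and orbit-decomposition versions are in \cite{WW,Wa}. The quotient in \eqref{kappa} appears in work of Jiang, Li and Sun \cite{JLS} on freezing for subshifts of finite type. Austin \cite{Au} relates the Bernoulli property of equilibrium measures to differentiability of the pressure.

In \S\ref{s:back} we collect background. We prove Theorem \ref{thm:main} and Corollary \ref{cor:gap} in \S\ref{s:main}, Theorem \ref{thm:sharp} in \S\ref{s:sharp}, and Theorem \ref{thm:bern} and Corollary \ref{cor:hyp} in \S\ref{s:bern}.

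\section{Background}\label{s:back}

\subsection{Thermodynamic formalism}
Distances and derivatives are spherical, scaled so that $\RS$ has diameter $1$. Balls have radius less than $1/2$, so they are convex. We use the following standard facts.
\begin{itemize}
\item Every potential has an equilibrium state \cite{Ly}, and almost every ergodic component of an equilibrium state is an equilibrium state.
\item Invariant measures on $J$ satisfy $\chi(\mu)\ge0$ \cite{P93} and Ruelle's inequality $h_\mu(f)\le2\chi(\mu)$.
\item If an open set $U$ meets $J$, then $f^M(U\cap J)=J$ for all large $M$.
\end{itemize}

A \emph{branch of length $n$} on a ball $B$ is a holomorphic map $g:B\to\RS$ with $f^n\circ g=\mathrm{id}$. Two branches of the same length on $B$ are equal or have disjoint images. When $B$ meets $J$, we write
\[
g_j=f^{n-j}\circ g,\qquad W(g)=\inf_{B\cap J}e^{S_n\varphi\circ g}.
\]
The next lemma is a form of the usual construction of a conformal measure.

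\begin{lemma}\label{lem:m}
If $P(\varphi)=0$, there is a Borel probability measure $m$ on $J$ with the following properties.
\begin{enumerate}
\item If $g$ is a branch on $B$ and $E\subset B\cap J$ is Borel, then $m(g(E))\ge W(g)m(E)$.
\item If $U$ is open and $f^M(U\cap J)=J$, then $m(U\cap f^{-M}E)\ge e^{M\min\varphi}m(E)$ for every Borel set $E\subset J$. In particular, $m(U)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL u(z)=\sum_{y\in f^{-1}z}e^{\varphi(y)}u(y)$, with preimages counted with multiplicity. This operator acts on $C(J)$, so the Schauder--Tychonoff theorem gives a probability measure with $\cL^*m=e^cm$. It suffices to show that $c\le0$. Indeed, then $m(E)\ge\int\cL^n\one_E\,dm$ for all $E$ and $n$, and both claims follow.

Fix $N$. No critical point in $J$ is periodic. So there is $\delta>0$ such that an orbit comes within $\delta$ of a given critical point in $J$ at most once in any $N$ consecutive steps. Choose $\varepsilon>0$ so that $f$ is univalent on $B(y,\varepsilon)$ whenever $y\in J$ is at distance at least $\delta$ from these critical points.

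Given $y\in f^{-n}z$, count with multiplicity the points $y'\in f^{-n}z$ such that $\dist(f^jy,f^jy')<\varepsilon$ for $0\le j<n$. Going backward from $z$, there is at most one choice at all but $2d(n/N+1)$ steps, and there are at most $d$ choices at the others. Selecting preimages greedily, in decreasing order of $S_n\varphi$, we obtain an $(n,\varepsilon)$-separated set $F$ with
\[
\cL^n\one(z)\le d^{2d(n/N+1)}\sum_{y\in F}e^{S_n\varphi(y)}.
\]
Since $e^{nc}=\int\cL^n\one\,dm$ and $P(\varphi)=0$, we get $c\le(2d/N)\log d$. Let $N\to\infty$.
\end{proof}

\subsection{Backward orbits}
Let $\hat J$ be the space of orbits $\hx=(x_i)_{i\in\mathbb Z}$ in $J$, where $f(x_i)=x_{i+1}$. Let $\hf$ be the shift and let $\hmu$ be the lift of an invariant measure $\mu$. We write $g_{\hx,n}$ for the branch of length $n$ which sends $x_0$ to $x_{-n}$. Let $e^{-I_n(\hx)}$ be the conditional $\hmu$-probability of $x_{-n}$ given $x_0$, and put
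\[
\Psi_n(\hx)=S_n\varphi(x_{-n})+I_n(\hx).
\]
By the chain rule, $\Psi_n$ is the $n$th Birkhoff sum of $\Psi_1$ under $\hf^{-1}$.

Suppose that $\mu$ is ergodic and $\chi(\mu)>0$. We need two facts from Pesin theory; see \cite[Chapter 11]{PU} or \cite[\S\S2--4]{Do}. First, for $\lambda'<\chi(\mu)$ and almost every $\hx$, there are $r,C>0$ such that every $g_{\hx,n}$ is defined on $B(x_0,r)$ and satisfies $|g_{\hx,n}'|\le Ce^{-\lambda'n}$ there. Second, $\mu$ has a one-sided generator of finite entropy. Hence Rokhlin's formula $h_\mu(f)=\int I_1\,d\hmu$ holds, and
\begin{equation}\label{rokhlin}
\int\Psi_1\,d\hmu=h_\mu(f)+\int\varphi\,d\mu .
\end{equation}

A branch $g$ of length $n$ is \emph{$\lambda$-contracting} if $g_j$ is $e^{-\lambda j}$-Lipschitz for $1\le j\le n$.

\begin{lemma}\label{lem:pesin}
Let $\mu$ be ergodic and $0<\lambda<\chi(\mu)$. There are $r_0>0$ and a set $\Lambda_0$ with $\hmu(\Lambda_0)>0$ such that $g_{\hx,n}$ is defined and $\lambda$-contracting on $B(x_0,r_0)$ for all $\hx\in\Lambda_0$ and $n\ge1$.
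\end{lemma}

\begin{proof}
Take $\lambda<\lambda'<\chi(\mu)$. The sums $\sum_{j=1}^n(\log|f'(x_{-j})|-\lambda')$ tend to $+\infty$ almost surely, so they attain a minimum over $n\ge0$. Shifting the orbit to a minimizing time shows that the set where all these sums are non-negative has positive measure. On this set, $|g_{\hx,n}'(x_0)|<e^{-\lambda n}$ for all $n\ge1$. Almost surely, $|g'_{\hx,n}|\le e^{-\lambda n}$ on a fixed ball about $x_0$ for all large $n$. Shrink the ball to deal with the remaining $n$, and pass to a subset on which its radius is bounded below.
\end{proof}

\begin{lemma}\label{lem:zero}
An ergodic measure with $\chi(\mu)=0$ is supported in $\Omega^*$.
\end{lemma}

\begin{proof}
Ma\~n\'e's theorem \cite{Ma} states that each point of $J\setminus\Omega^*$ has a connected neighborhood $U$ with the following property: the components of $f^{-n}U$ are mapped onto $U$ with degree bounded independently of $n$, and their diameters tend to zero as $n\to\infty$. Suppose that $\mu(U)>0$. For $\hx$ with $x_0\in U$, let $U_n$ be the component containing $x_{-n}$. There is $n_0$ such that $f:U_{n+1}\to U_n$ is univalent for $n\ge n_0$. The inverse maps $U_{n_0}\to U_n$ have shrinking images, so their derivatives at $x_{-n_0}$ tend to zero. Thus $\sum_{j=1}^n\log|f'(x_{-j})|\to+\infty$ on a set of positive measure. This is impossible, because Birkhoff sums of a function with mean zero almost surely return infinitely often to $[-1,1]$, by \cite{At}.
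\end{proof}

\subsection{Distortion and good scales}\label{s:scales}
Fix $\lambda>\kappa(\varphi)$ and $\theta\in(\kappa(\varphi)/\lambda,1)$. Put
\[
v_j=\omega_\varphi(e^{-\lambda j}),\qquad V(n)=v_1+\dots+v_n,
\]
and interpolate $V$ linearly. Then $V$ is concave and non-decreasing, and $V(n)=o(n)$. If $g$ is a $\lambda$-contracting branch of length $n$ on $B$, the oscillation of $S_n\varphi\circ g$ on $B\cap J$ is at most $V(n)$. We call an integer $K\ge2$ a \emph{good scale} if
\begin{equation}\label{good}
V(K)-V(j)\le\theta\log(K/j)\quad\text{for }1\le j\le K.
\end{equation}

\begin{lemma}\label{lem:scales}
There are infinitely many good scales. At a good scale, $e^{V(K)}\le e^{v_1}K^\theta$ and $v_K\le2/K$.
\end{lemma}

\begin{proof}
We have $V(n)\le\lambda^{-1}\int_{e^{-\lambda n}}^1\omega_\varphi(s)\,ds/s$, so $\liminf V(n)/\log n\le\kappa(\varphi)/\lambda<\theta$. Therefore $V(n)-\theta\log n$ is unbounded below, and each of its record minima is a good scale. For the two bounds, take $j=1$ and $j=K-1$ in \eqref{good}.
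\end{proof}

\section{Proof of the main result}\label{s:main}

Subtracting a constant from $\varphi$, we assume that $P(\varphi)=0$. Let $\mu$ be an ergodic equilibrium state with $\kappa(\varphi)<\lambda<\chi(\mu)$. We use the measure $m$ from Lemma \ref{lem:m} and the notation of \S\ref{s:scales}.

\subsection{The weight of returning branches}
By Lemma \ref{lem:pesin}, there are a ball $B$ and a set $\Lambda$ with $p=\hmu(\Lambda)>0$ such that each $\hx\in\Lambda$ satisfies the following: $x_0\in B$, every $x_i$ lies in $\supp\mu$, and every $g_{\hx,n}$ is defined and $\lambda$-contracting on $B$. We may replace $\Lambda$ by any subset of positive measure. Define
\[
\cG_n=\{g_{\hx,n}|_B:\hx\in\Lambda\cap\hf^n\Lambda\},\qquad Q_n=\sum_{g\in\cG_n}W(g),\qquad R(L)=\sum_{n\ge L}e^{-n/L}Q_n.
\]

\begin{prop}\label{prop:weight}
If $0<\eta\le p/2$, then $R(\lfloor\eta K\rfloor)\to\infty$ as $K\to\infty$ through good scales.
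\end{prop}

\begin{proof}
Conditioning on $x_0$ and using the distortion bound, we obtain
\[
\int_{\Lambda\cap\hf^n\Lambda}e^{\Psi_n}\,d\hmu\le\int_B\sum_{g\in\cG_n}e^{S_n\varphi(g(x))}\,d\mu(x)\le e^{V(n)}Q_n.
\]
Let $\tau_k\ge k$ be the $k$th return time to $\Lambda$ under $\hf^{-1}$, and let $\bbE_\Lambda$ denote the average over $\Lambda$. By Kac's formula and \eqref{rokhlin}, $\bbE_\Lambda\tau_k=k/p$ and $\bbE_\Lambda\Psi_{\tau_k}=0$. Jensen's inequality and the concavity of $V$ give
\[
R(L)\ge p\sum_{k=L}^{2L-1}\bbE_\Lambda\exp\big(\Psi_{\tau_k}-V(\tau_k)-\tau_k/L\big)\ge pL\exp\big(-V(2L/p)-2/p\big).
\]
For $L=\lfloor\eta K\rfloor$ we have $2L/p\le K$. By Lemma \ref{lem:scales}, the right side is at least a positive constant times $K^{1-\theta}$.
\end{proof}

\subsection{Full support}

\begin{prop}\label{prop:support}
The measure $\mu$ is fully supported.
\end{prop}

\begin{proof}
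Suppose that $\supp\mu\ne J$. The support is forward invariant, so it does not contain $B\cap J$. Choose a non-empty relatively open set $E\subset B\cap J$ at distance $\delta>0$ from $\supp\mu$.

Suppose that $y\in g(E)\cap g'(E)$, where $g\in\cG_n$, $g'\in\cG_{n'}$ and $n<n'$. Then $f^ny\in E$. On the other hand, $f^ny\in g'_{n'-n}(B)$, so $f^ny$ is within $e^{-\lambda(n'-n)}$ of $\supp\mu$. Hence $n'-n\le\lambda^{-1}\log(1/\delta)$. Branches of equal length have disjoint images, so the sets $g(E)$, $g\in\bigcup_n\cG_n$, have bounded overlap. Lemma \ref{lem:m} now gives $\sum_nQ_n<\infty$, which contradicts Proposition \ref{prop:weight}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to rule out two distinct ergodic equilibrium states $\mu_1,\mu_2$ with exponents greater than $\kappa(\varphi)$. Choose $\lambda>\kappa(\varphi)$ below both exponents, and let $B_i,\Lambda_i,\cG_n^i,R_i$ be the objects associated with $\mu_i$. Choose Lipschitz functions $u_1$ and $u_2=-u_1$ with $\int u_i\,d\mu_i>1$. By the ergodic theorem, we may shrink $\Lambda_i$ so that for some $C_0$,
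\[
S_ju_i(x_0)\ge j-C_0\quad\text{and}\quad S_ju_i(x_{-j})\ge j-C_0\qquad(\hx\in\Lambda_i,\ j\ge0).
\]
A branch in $\cG^i_n$ follows an orbit which begins and ends in $\Lambda_i$, with summable errors. So there is $C$ such that, for $g\in\cG_n^i$ and $y\in g(B_i\cap J)$,
\begin{equation}\label{ends}
S_ju_i(y)\ge j-C\quad\text{and}\quad S_ju_i(f^{n-j}y)\ge j-C\qquad(0\le j\le n).
\end{equation}
For $L\ge1$, let
\[
E_i=\{y\in J:S_ju_i(y)\ge j-C\text{ for }0\le j\le L\}.
\]
This set contains $g(B_i\cap J)$ for every $g\in\cG_n^i$ with $n\ge L$. In particular, $m(E_i)>0$.

Fix $M$ with $f^M(B_1\cap J)=f^M(B_2\cap J)=J$, and let $E=B_1\cap f^{-M}E_2$. With $C'=C+M(1+\max|u_1|)$, every $z\in E$ satisfies $S_ju_2(z)\ge j-C'$ for $0\le j\le L$. Suppose that $y\in g(E)\cap g'(E)$, where $g\in\cG^1_n$, $g'\in\cG^1_{n+j}$ and $0<j\le L$. Then
\[
S_ju_1(f^ny)\ge j-C\quad\text{and}\quad S_ju_2(f^ny)\ge j-C',
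\]
by \eqref{ends} for $g'$ and because $f^ny\in E$. Adding these gives $j\le C'$. Thus, among any $L$ consecutive values of $n$, at most $C'+1$ satisfy $y\in\bigcup_{g\in\cG^1_n}g(E)$. It follows that
\[
\sum_{n\ge L}e^{-n/L}\sum_{g\in\cG_n^1}\one_{g(E)}\le(C'+1)\one_{E_1}.
\]
Integrating and applying both parts of Lemma \ref{lem:m}, we obtain
\[
e^{M\min\varphi}R_1(L)\,m(E_2)\le(C'+1)\,m(E_1).
\]
The same inequality holds with the indices exchanged. Multiplying the two shows that $R_1(L)R_2(L)$ is bounded independently of $L$. This contradicts Proposition \ref{prop:weight} with $\eta=\frac12\min_i\hmu_i(\Lambda_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The first claim follows from Theorem \ref{thm:main} and Lemma \ref{lem:zero}. An ergodic equilibrium state with zero exponent has zero entropy, so its existence forces $P(\varphi)\le A(\Omega^*,\varphi)$. Under the gap, there is therefore exactly one ergodic equilibrium state, and it is fully supported. Uniqueness follows from the ergodic decomposition.
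\end{proof}

We will also need the following consequence.

\begin{lemma}\label{lem:total}
The measure $\mu$ is non-atomic, and it is ergodic for every iterate $f^N$.
\end{lemma}

\begin{proof}
An ergodic measure with an atom is carried by a cycle, which Proposition \ref{prop:support} excludes. The ergodic components of $\mu$ for $f^N$ are equilibrium states for $(f^N,S_N\varphi)$ with exponent $N\chi(\mu)$. Since $f$ is Lipschitz, $\omega_{S_N\varphi}(r)\le N\omega_\varphi(Cr)$ for some $C$, and so $\kappa(S_N\varphi)\le N\kappa(\varphi)$. By Theorem \ref{thm:main} for $f^N$, there is only one component.
\end{proof}

\section{Potentials at the threshold}\label{s:sharp}

We transplant Hofbauer's example \cite{Ho} to an arbitrary rational map. Let $O$ be a finite union of repelling cycles, and let $\chi$ be the largest of their exponents.

\begin{prop}\label{prop:hof}
Let $\omega$ be a modulus with
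\begin{equation}\label{summable}
\sum_{k\ge1}\exp\Big(-\sum_{j=1}^k\omega(e^{-\chi j})\Big)<\infty,
\end{equation}
and let $\varphi_t(z)=-\omega(\dist(z,O))-t\dist(z,O)$. For all large $t$, we have $P(\varphi_t)=0$, and the equilibrium states for $\varphi_t$ are exactly the invariant measures carried by $O$.
\end{prop}

\begin{proof}
Let $U$ be the $\delta$-neighborhood of $O$. Take $\delta$ so small that $f$ is injective on $U$, and that $U$ lies well inside linearizing neighborhoods of the cycles. There is $c>0$ such that if $y,\dots,f^{j-1}y\in U$ and $f^jy\notin U$, then $\dist(y,O)\ge ce^{-\chi j}$. So a run of $k\ge0$ iterates in $U$ which is followed by an exit contributes to $e^{S_n\varphi_t}$ a factor of at most
\[
a_k=\exp\Big(-\sum_{j=1}^k\omega(ce^{-\chi j})\Big).
\]
By \eqref{summable} and a shift of the index $j$, the sum $a=\sum_{k\ge0}a_k$ is finite. Each iterate outside $U$ contributes at most $e^{-t\delta}$, and a final run in $U$ contributes at most $1$.

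Since $f$ is injective on $U$, at most $d^i$ points of $f^{-n}z$ have their iterates outside $U$ at $i$ prescribed times and in $U$ at the other times before $n$. Choose $t_0$ with $ade^{-t_0\delta}\le1/2$. Counting without multiplicity, we get
\[
\sum_{y\in f^{-n}z}e^{S_n\varphi_{t_0}(y)}\le\sum_{i\ge0}(ade^{-t_0\delta})^i\le2\qquad(z\in J,\ n\ge1).
\]
If $\nu$ is ergodic and $\chi(\nu)>0$, then \eqref{rokhlin} and Jensen's inequality give
\[
n\Big(h_\nu(f)+\int\varphi_{t_0}\,d\nu\Big)\le\log\int e^{\Psi_n}\,d\hat\nu\le\log2
\]
for all $n$. If $\chi(\nu)=0$, then $h_\nu(f)=0$, while $\varphi_{t_0}\le0$. Hence $P(\varphi_{t_0})\le0$. For $t>t_0$, the quantity $h_\nu(f)+\int\varphi_t\,d\nu$ is therefore negative unless $\nu(O)=1$, in which case it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A modulus is subadditive and satisfies $r=O(\omega(r))$. Thus $\omega_{\varphi_t}(r)\le\omega(r)+tr=O(\omega(r))$, and $\kappa(\varphi_t)\le\kappa(\omega)$.

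For (1), put
\[
\omega(r)=\frac{\chi}{\log(1/r)}\Big(1+\frac2{\log\log(1/r)}\Big)
\]
for small $r$. This function is increasing and concave near $0$, and we extend it by a constant. We have $\kappa(\omega)=\chi$, and
\[
\sum_{j\le k}\omega(e^{-\chi j})=\log k+2\log\log k+O(1).
\]
So Proposition \ref{prop:hof} applies and gives $\kappa(\varphi_t)\le\chi$. Equality holds by Theorem \ref{thm:main}, since a cycle with exponent $\chi$ carries an equilibrium state.

For (2), one direction is Corollary \ref{cor:gap}. Conversely, suppose that $\kappa(\omega)>0$, and let $O$ consist of two repelling cycles. Comparison with the integral in \eqref{kappa} gives $\sum_{j\le k}\omega(e^{-\chi j})\ge c\log k$ for some $c>0$ and all large $k$. So $(2/c)\omega$ satisfies \eqref{summable}. The resulting potential has two ergodic equilibrium states. It is negative off $O$, so $A(\Omega,\varphi_t)<0=P(\varphi_t)$.
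\end{proof}

\section{The Bernoulli property and the hyperbolicity criterion}\label{s:bern}

We keep the assumptions of \S\ref{s:main}: $P(\varphi)=0$, and $\mu$ is an ergodic equilibrium state with $\kappa(\varphi)<\lambda<\chi(\mu)$. For probability vectors $\alpha,\beta$, we write $D(\alpha\|\beta)$ for the relative entropy and $\ov(\alpha,\beta)=\sum_y\min\{\alpha(y),\beta(y)\}$ for the \emph{overlap}.

\subsection{Coding by loops}
We choose a ball whose boundary is avoided by many pullbacks. This is a variant of the regularly returning cylinders of \cite{Do}.

Take $\Lambda_0,r_0$ from Lemma \ref{lem:pesin}. Since $\mu$ is non-atomic, the support of the projection of $\hmu|_{\Lambda_0}$ contains a non-periodic point $o$. Fix $M$ with $\sum_{j>M}e^{-\lambda j}<1/8$. Choose $\rho<r_0/3$ so that $B^*=B(o,2\rho)$ is disjoint from $f^jB^*$ for $1\le j\le M$. Let $\hx\in\Lambda_0$ with $x_0\in B(o,\rho)$. The set $g_{\hx,j}(B^*)$ misses $B^*$ for $j\le M$, and its diameter is at most $4\rho e^{-\lambda j}$ for $j>M$. So the radii $s\in(\rho,2\rho)$ for which $\partial B(o,s)$ meets one of these sets have total length less than $\rho/2$. By Fubini's theorem, there are a ball $B=B(o,s)$ and a set $\Lambda\subset\Lambda_0$ of positive measure such that
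\[
x_0\in B\subset B(x_0,r_0)\quad\text{and}\quad g_{\hx,j}(B)\cap\partial B=\emptyset\qquad(\hx\in\Lambda,\ j\ge1).
\]

A \emph{loop} is a $\lambda$-contracting branch $g:B\to B$ of some length $n\ge1$ such that $g_j(B)\cap\partial B=\emptyset$ for $1\le j\le n$. A composition of loops is a loop. If $g$ is a loop and $g_j(B)$ meets $B$, then $g_j$ is a loop, by connectedness. A loop is \emph{prime} if it is not a composition of two loops.

\begin{lemma}\label{lem:free}
Every loop is a composition of prime loops in exactly one way.
\end{lemma}

\begin{proof}
Existence follows by induction on the length. Suppose that $a\circ g=a'\circ g'$, where $a,a'$ are prime and each of $g,g'$ is a loop or the identity. If $a'$ is longer than $a$ by $j>0$, then $g=a'_j\circ g'$. Thus $a'_j(B)$ meets $B$, and $a'_j$ is a loop. The maps $a'$ and $a\circ a'_j$ agree on the open set $g'(B)$, so they are equal. This contradicts primality. Hence $a$ and $a'$ have the same length, which gives $g=g'$ and $a=a'$. Now use induction.
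\end{proof}

For each point of the backward orbit of $o$, label its preimages by distinct elements of $\{1,\dots,d\}$. A prime loop $a$ of length $n$ is determined by the labels of $a_1(o),\dots,a_n(o)$. We call this word, with a star added to its last letter, a \emph{prime word}.

The visits to $\Lambda$ divide almost every orbit into loops, and we factor these into prime loops. Reading their words along the backward orbit gives a stationary process $X=(X_i)_{i\in\mathbb Z}$ on a finite alphabet. The letter $X_i$ records the step from $x_{-i+1}$ to $x_{-i}$. We call $t$ a \emph{renewal} if $X_t$ is starred, and from now on $p>0$ denotes the probability that $0$ is a renewal.

If $t$ is a renewal and $i>t$, then $x_{-t}\in B$, and the word $X_{(t,i]}$ determines the $\lambda$-contracting branch $g_{t,i}$ on $B$ which sends $x_{-t}$ to $x_{-i}$. Letting $t\to-\infty$, we see that $X$ determines the orbit. So $X$ is isomorphic to $(\hat J,\hf^{-1},\hmu)$. Its entropy is $h(X)=-\int\varphi\,d\mu$, and it is totally ergodic by Lemma \ref{lem:total}.

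\subsection{Random cuts}
Fix a good scale $K$. For a renewal $t<i$, put
\[
q_{t,i}=\inf\{e^{\varphi(y)}:y\in g_{t,i}(B\cap J)\}.
\]
This number does not decrease when $t$ is replaced by an earlier renewal, and
\begin{equation}\label{q}
e^{-v_{i-t}}e^{\varphi(x_{-i})}\le q_{t,i}\le e^{\varphi(x_{-i})}.
\end{equation}
Let $t(i)$ be the last renewal which is at most $i-K$, and let $q_i=q_{t(i),i}$. Let $(\xi_i)$ be independent uniform variables in $[0,1]$, independent of $X$. Define $T_i\ge t(i)$ to be the last renewal $t<i$ with $q_{t,i}\ge\xi_iq_i$. Given $X$, the $T_i$ are independent, and
\[
\bbP(T_i=t\mid X)=\Delta_{t,i}/q_i .
\]
Here $\Delta_{t,i}=0$ if there is a renewal in $(t,i-K]$. Otherwise $\Delta_{t,i}=q_{t,i}-q_{t^+,i}$, where $t^+$ is the next renewal after $t$, and $q_{t^+,i}=0$ if $t^+\ge i$. Note that $\Delta_{t,i}$ depends only on the word $X_{(t,i]}$.

A renewal $t$ is a \emph{cut} if $T_i\ge t$ for all $i>t$. Let $Y_i$ be the letter $X_i$, with a flag added if $i$ is a cut. The process $Y$ is ergodic, since it is a factor of the product of $X$ with an independent sequence.

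\begin{lemma}\label{lem:cuts}
There is $c_1>0$, independent of the good scale $K$, such that for $\ell\le K$ and $\cS\subset\{1,\dots,\ell\}$,
\[
\bbP(\cS\text{ contains a cut}\mid X)\ge c_1\Big(\frac\ell K\Big)^\theta\,\frac{\#\{\text{renewals in }\cS\}}\ell .
\]
\end{lemma}

\begin{proof}
Let $F_t$ be the event that $\xi_{t+j}\le e^{-v_j}$ for $1\le j\le K$. By \eqref{q}, a renewal $t$ is a cut whenever $F_t$ occurs. We have $\bbP(F_t)=e^{-V(K)}$, and $\bbP(F_s\cap F_t)\le e^{-V(t-s)-V(K)}$ for $0<t-s\le K$. Condition on $X$, and suppose that $\cS$ contains $n$ renewals. By the second moment inequality, the probability that $F_t$ occurs for one of them is at least
\[
n\Big(e^{V(K)}+2\sum_{j=1}^\ell e^{V(K)-V(j)}\Big)^{-1}.
\]
By \eqref{good}, the expression in parentheses is at most $(e^{v_1}+\frac2{1-\theta})K^\theta\ell^{1-\theta}$.
\end{proof}

In particular, cuts have positive frequency. Let $u_i$ be the word $Y_{(t,i]}$, where $t$ is the last cut with $t\le i$. This word is empty if $i$ is a cut. We now show that $Y$ is close to a process which starts afresh at every cut.

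\begin{lemma}\label{lem:entropy}
There are probability vectors $\mathsf k(\,\cdot\mid u)$ on the alphabet of $Y$, indexed by finite words $u$ without flags, such that
\[
\bbE\,D\big(\bbP(Y_1=\cdot\mid Y_{\le0})\,\big\|\,\mathsf k(\,\cdot\mid u_0)\big)\le2/K.
\]
\end{lemma}

\begin{proof}
Consider a concatenation of prime words placed on $(0,n]$. Its renewals are $0$ and the starred positions, and the formulas above define $q_{t,i}$ and $\Delta_{t,i}$ for it. An \emph{assignment} is a choice of a renewal $t_i\in[0,i)$ for each $1\le i\le n$, and its weight is $\prod_i\Delta_{t_i,i}$. It \emph{splits} at a renewal $r\in(0,n)$ if $t_i\ge r$ for all $i>r$. A \emph{block} $b$ is a concatenation of prime words with a flag on its last letter. Let $w(b)$ be the total weight of its assignments which split nowhere.

We first show that
\begin{equation}\label{sumw}
\sum_bw(b)\le1.
\end{equation}
Take a concatenation of length $n$, and let $g$ be the corresponding loop. Group its assignments according to where they split. The sum of $w(b_1)\cdots w(b_j)$ over its divisions into blocks then equals
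\[
\prod_{i=1}^n\sum_{0\le t<i}\Delta_{t,i}\le\prod_{i=1}^nq_{0,i}\le W(g)\le\frac{m(g(B))}{m(B)}.
\]
By Lemma \ref{lem:free}, different concatenations of length $n$ give disjoint sets $g(B)$. So the sequences of blocks of total length $n$ have total weight at most $1/m(B)$. If \eqref{sumw} failed, we would have $\sum_bw(b)s^{|b|}>1$ for some $s<1$. Summing the powers of this series would give $\sum_ns^n/m(B)=\infty$, which is false.

Let $\bar w(u)$ be the total weight of the blocks which begin with $u$. Put $\mathsf k(y\mid u)=\bar w(uy)/\bar w(u)$ if $\bar w(u)>0$, and let $\mathsf k(\,\cdot\mid u)$ be uniform otherwise. By \eqref{sumw}, the product of $\mathsf k$ along a block $b$ is at least $w(b)$.

Fix a typical realization in which $0$ is a cut. Let $n$ be a later cut, and let $b_1,\dots,b_j$ be the blocks between consecutive cuts in $[0,n]$. Let $X'$ be any realization which agrees with $X$ on $[0,n]$. To produce the same cuts, the variables $T_i$ must form a non-splitting assignment in each block. Given $X'$, this has probability at most $w(b_1)\cdots w(b_j)/\prod_{i=1}^nq_i(X')$. By \eqref{q},
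\[
q_i(X')\ge\exp\big(\varphi(x_{-i})-v_i-v_K\big).
\]
Writing square brackets for cylinders, we conclude that
\[
\bbP[Y_{[0,n]}]\le\bbP[X_{[0,n]}]\,\exp\Big(nv_K+V(n)-\sum_{i=1}^n\varphi(x_{-i})\Big)\prod_{i=1}^n\mathsf k(Y_i\mid u_{i-1}).
\]
Take logarithms, divide by $n$, and let $n\to\infty$ along the cuts. The Shannon--McMillan--Breiman theorem and the ergodic theorem give
\[
-h(Y)\le-h(X)+v_K-\int\varphi\,d\mu+\bbE\log\mathsf k(Y_1\mid u_0)=v_K+\bbE\log\mathsf k(Y_1\mid u_0).
\]
The expectation in the statement equals $-h(Y)-\bbE\log\mathsf k(Y_1\mid u_0)$. It is therefore at most $v_K\le2/K$.
\end{proof}

\subsection{Overlap on long windows}
Let $Z=X_{\le0}$ be the past of the process. Given $\ell$, let $\alpha_z$ be the law of the \emph{window} $X_{(\ell,2\ell]}$ conditioned on $Z=z$. Put
\[
r_t(z)=\bbP(t\text{ is a renewal}\mid Z=z),\qquad \Gamma_\ell(z,z')=\frac1\ell\sum_{t=1}^\ell\min\{r_t(z),r_t(z')\}.
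\]

\begin{prop}\label{prop:overlap}
Given $\gamma,\eta>0$, there is $\varepsilon>0$ with the following property. For infinitely many $\ell$, there is a set $G$ with $\bbP(Z\in G)\ge1-\eta$ such that $\ov(\alpha_z,\alpha_{z'})\ge\varepsilon$ whenever $z,z'\in G$ and $\Gamma_\ell(z,z')\ge\gamma$.
\end{prop}

\begin{proof}
Let $c\in(0,1)$ be a small constant, let $K$ be a large good scale, and put $\ell=\lfloor cK\rfloor\ge cK/2$. Let $\nu_z$ be the law of $Y_{[1,2\ell]}$ given $Z=z$. Define a second law $\rho_z$ on words of length $2\ell$ by sampling $Y_{\le0}$ given $Z=z$, and then generating the next letters with $\mathsf k$. Lemma \ref{lem:entropy}, the chain rule and the convexity of $D$ give
\[
\bbE\,D(\nu_Z\|\rho_Z)\le4\ell/K\le4c.
\]
Put $\delta=2\sqrt{c/\eta}$. Let $G$ be the set where $D(\nu_z\|\rho_z)\le\delta^2$, with a null set removed so that the bound of Lemma \ref{lem:cuts} can be averaged given $Z=z$. Then $\bbP(Z\in G)\ge1-\eta$. The squared Hellinger distance is at most the relative entropy, so
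\begin{equation}\label{hell}
\|\sqrt{\nu_z}-\sqrt{\rho_z}\|_2\le\delta\qquad(z\in G).
\end{equation}
The same bound holds for any marginals of these laws.

Take $z,z'\in G$ with $\Gamma_\ell(z,z')\ge\gamma$. Let $U_t(z)$ be the $\rho_z$-probability of a flag at $t$, and let
\[
\cS=\{1\le t\le\ell:U_t(z)\le U_t(z')\}.
\]
Exchanging $z$ and $z'$ if necessary, we may assume that $\sum_{t\in\cS}r_t(z)\ge\gamma\ell/2$. Let $F$ be the event that there is a flag in $\cS$. By Lemma \ref{lem:cuts} and \eqref{hell},
\[
\nu_z(F)\ge\beta:=c_1(c/2)^\theta\gamma/2,\qquad\sqrt{\rho_z(F)}\ge\sqrt\beta-\delta.
\]

After a flag at $t$, the law generated by $\mathsf k$ does not depend on what came before. Decomposing according to the last flag in $\cS$, we find
\[
\rho_z(F,\ \text{window}=y)=\sum_{t\in\cS}U_t(z)\sigma_t(y).
\]
Here $\sigma_t(y)$ is the probability, starting from a flag at $t$, of seeing no further flag in $\cS$ and then the window $y$. The same formula holds for $z'$, with the same $\sigma_t$ and coefficients which are at least as large. So the window marginals of $\rho_z$ and $\rho_{z'}$ have overlap at least $\rho_z(F)$.

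Since $\sqrt{\ov(\alpha,\alpha')}=\|\min\{\sqrt\alpha,\sqrt{\alpha'}\}\|_2$, two more applications of \eqref{hell} give
\[
\sqrt{\ov(\alpha_z,\alpha_{z'})}\ge\sqrt\beta-3\delta.
\]
As $c\to0$, $\sqrt\beta$ has order $c^{\theta/2}$ and $\delta$ has order $c^{1/2}$. Since $\theta<1$, we can fix $c$, independently of $K$, so that the right side is positive.
\end{proof}

\begin{lemma}\label{lem:tail}
The tail algebra $\bigcap_n\sigma(X_{\le-n})$ is trivial.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. Then
\[
\bbE\Gamma_\ell(Z,Z')\ge\frac1\ell\sum_{t=1}^\ell\bbE[r_t(Z)r_t(Z')]=p^2,
\]
so $\Gamma_\ell\ge p^2/2$ with probability at least $p^2/2$. Apply Proposition \ref{prop:overlap} with $\gamma=p^2/2$ and $\eta=p^2/8$. We obtain $\varepsilon>0$ and infinitely many $\ell$ with
\begin{equation}\label{indep}
\bbP\big(\ov(\alpha_Z,\alpha_{Z'})\ge\varepsilon\big)\ge p^2/4.
\end{equation}

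Suppose that the tail algebra is non-trivial. It is shift invariant, so by total ergodicity it has no atoms. Choose a finite-valued tail variable $\zeta$ such that two independent copies agree with probability less than $p^2/8$. Let $\zeta_\ell$ be its translate to time $\lfloor3\ell/2\rfloor$. Then $\zeta_\ell$ is a function of $Z$. It also agrees with some function $\tilde\zeta_\ell$ of the window, with probability tending to $1$ as $\ell\to\infty$. Let $e_\ell(z)=\bbP(\tilde\zeta_\ell\ne\zeta_\ell\mid Z=z)$. If $\zeta_\ell(z)\ne\zeta_\ell(z')$, then $\ov(\alpha_z,\alpha_{z'})\le e_\ell(z)+e_\ell(z')$. So the left side of \eqref{indep} is at most $p^2/8+o(1)$, a contradiction.
\end{proof}

\subsection{A criterion for the Bernoulli property}
Let $\bar d_n$ be the transportation distance between laws on words of length $n$, for the normalized Hamming metric. A stationary process on a finite alphabet is \emph{very weak Bernoulli} if for every $\varepsilon>0$ there is $n$ such that the expected $\bar d_n$-distance between the law of $X_{[1,n]}$ given $Z$ and its unconditional law is less than $\varepsilon$. By Ornstein's theorem, such a process is isomorphic to a Bernoulli shift \cite{Or}. The block-by-block coupling in the next proof is a standard device of that theory.

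\begin{prop}\label{prop:crit}
Let $X$ be a totally ergodic stationary process on a finite alphabet. Suppose that there is $\varepsilon>0$ such that, for infinitely many $\ell$, there is a set $G$ with $\bbP(Z\in G)\ge3/4$ and $\ov(\alpha_z,\alpha_{z'})\ge\varepsilon$ for all $z,z'\in G$. Then $X$ is very weak Bernoulli.
\end{prop}

\begin{proof}
We may assume that $\varepsilon\le1/2$. Fix a Borel version of the law of $X_1$ given $Z$. Iterating it defines, for every past $z$, the law $\pi_n(z)$ of $X_{[1,n]}$. We use these versions for $\alpha_z$, after removing a null set from $G$. An \emph{$n$-majorant} is a bounded Borel function $a\ge0$ with
\[
\bar d_n(\pi_n(z),\pi_n(z'))\le a(z)+a(z')\quad\text{for all }z,z'.
\]
Let $a_*\le1/2$ be the infimum of $\bbE a(Z)$ over all $n$ and all $n$-majorants. By the convexity of $\bar d_n$, it suffices to prove that $a_*=0$. Fix an $n$-majorant $a$, with mean $\bar a$. We will show that $a_*\le(1-\varepsilon/4)\bar a$, which implies $a_*=0$.

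\emph{Step 1: coupling block by block.} For $N\ge n$, put $k_N=\lfloor N/n\rfloor$. For a word $x$ of length $N$, let
\[
F_N(z,x)=\Big|\frac1{k_N}\sum_{k=0}^{k_N-1}a(zx_{[1,kn]})-\bar a\Big|.
\]
By total ergodicity, $\bbE F_N(Z,X_{[1,N]})\to0$. For a law $\nu$ on words of length $N$, put
\[
e_N(z,\nu)=\int F_N(z,\cdot)\,d\nu+\sqrt{D(\nu\|\pi_N(z))/k_N}+n/N.
\]
We claim that for all $z,z',\nu,\nu'$,
\begin{equation}\label{seq}
\bar d_N(\nu,\nu')\le2\bar a+e_N(z,\nu)+e_N(z',\nu').
\end{equation}
Couple $\nu$ and $\nu'$ in $k_N$ stages of $n$ letters, using at each stage an optimal coupling of the two conditional laws. Suppose that $x$ and $x'$ have been produced so far. The cost of the next stage is at most $a(zx)+a(z'x')$, plus the total variation distances from the two conditional laws to $\pi_n(zx)$ and $\pi_n(z'x')$ respectively. By Pinsker's inequality and the chain rule, the first of these distances has average at most $\sqrt{D(\nu\|\pi_N(z))/k_N}$ over the stages and over $x$. The second is bounded in the same way. The leftover letters cost at most $n/N$. This proves \eqref{seq}.

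\emph{Step 2: the error term.} Take $\ell\ge n$ and $G$ as in the hypothesis. Under $\pi_{2\ell}(z)$, let $\pi_{z,y}$ be the law of the first $\ell$ letters given that the window is $y$. Let $I(z)=\sum_y\alpha_z(y)D(\pi_{z,y}\|\pi_\ell(z))$. Its mean is a conditional mutual information, and
\[
\bbE I(Z)=H(X_{(\ell,2\ell]}\mid Z)-\ell h(X)\le H(X_{[1,\ell]})-\ell h(X)=o(\ell).
\]
Define the bounded function
\[
e(z)=\int F_\ell(z,\cdot)\,d\pi_\ell(z)+2\int F_{2\ell}(z,\cdot)\,d\pi_{2\ell}(z)+\sqrt{\frac{I(z)}{k_\ell}}+\sqrt{\frac{\log2}{k_{2\ell}}}+\frac{2n}\ell.
\]
Then $\bbE e(Z)\to0$ as $\ell\to\infty$. For every probability law $\nu\le2\pi_{2\ell}(z)$, we have
\begin{equation}\label{err}
\sum_y\alpha_z(y)e_\ell(z,\pi_{z,y})+e_{2\ell}(z,\nu)\le e(z).
\end{equation}
In particular, \eqref{seq} gives $\bar d_{2\ell}(\pi_{2\ell}(z),\pi_{2\ell}(z'))\le2\bar a+e(z)+e(z')$ for all $z,z'$.

\emph{Step 3: the gain.} Let $z,z'\in G$. Choose a measure $\sigma\le\min\{\alpha_z,\alpha_{z'}\}$ of mass $\varepsilon$, and write
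\[
\pi_{2\ell}(z)=\sum_y\sigma(y)\,\pi_{z,y}\otimes\delta_y+(1-\varepsilon)\nu .
\]
Then $\nu$ is a probability law with $\nu\le2\pi_{2\ell}(z)$. Decompose $\pi_{2\ell}(z')$ in the same way, with remainder $\nu'$. In the first term the windows agree, so by convexity, \eqref{seq} and \eqref{err},
\begin{align*}
\bar d_{2\ell}(\pi_{2\ell}(z),\pi_{2\ell}(z'))&\le\frac12\sum_y\sigma(y)\bar d_\ell(\pi_{z,y},\pi_{z',y})+(1-\varepsilon)\bar d_{2\ell}(\nu,\nu')\\
&\le(2-\varepsilon)\bar a+e(z)+e(z').
\end{align*}
Together with Step 2, this shows that $\bar a+e-\varepsilon\bar a(\one_G-\frac12)$ is a $2\ell$-majorant. Its mean is at most $(1-\varepsilon/4)\bar a+\bbE e(Z)$. Let $\ell\to\infty$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
By Lemma \ref{lem:tail} and the reverse martingale theorem, $\bbE|r_t(Z)-p|\to0$ as $t\to\infty$. So, for large $\ell$, the set of $z$ with $\frac1\ell\sum_{t=1}^\ell|r_t(z)-p|\le p/4$ has probability at least $7/8$. Any two points of this set satisfy $\Gamma_\ell\ge p/2$. Intersect it with the set given by Proposition \ref{prop:overlap} for $\gamma=p/2$ and $\eta=1/8$. This verifies the hypothesis of Proposition \ref{prop:crit}. Hence $(\hat J,\hf^{-1},\hmu)$ is isomorphic to a Bernoulli shift, and so is its inverse. The shift is non-trivial because $\mu$ is non-atomic, so its entropy is positive.
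\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
A continuous potential is hyperbolic if and only if all its equilibrium states have positive entropy \cite[Proposition 3.1]{IR}. Under (1), the proof of Corollary \ref{cor:gap} shows that the equilibrium state is unique and has positive exponent. It has positive entropy by Theorem \ref{thm:bern}, which gives (2). Under (2), every ergodic equilibrium state has positive exponent, by Ruelle's inequality. Theorems \ref{thm:main} and \ref{thm:bern} then give (3) and the Bernoulli property. Finally, suppose that $\Omega^*=\Omega$ and that (1) fails. Then a cycle in $\Omega$ carries an equilibrium state, so (3) fails.
\end{proof}

\end{document}
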